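\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\m}{^{-1}}
\newcommand{\id}{\mathrm{id}}

\title{Relative cores in arbitrary models\\ of the theory of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guirardel, Levitt and Sklinos proved that a partial elementary map between torsion-free hyperbolic groups extends to an isomorphism between relative cores. We remove the assumption of finite generation from this theorem and from its converse.

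Let $M$ be any group elementarily equivalent to a non-abelian torsion-free hyperbolic group. It may be uncountable, and it may contain $\Q$ or $\Z^2$. We define the core of $M$ relative to a countable subgroup, and we prove that it exists and is unique. A partial map between two models of the same theory is elementary exactly when it extends to an isomorphism between the cores.

This gives a complete group-theoretic invariant for all types of these theories, in particular for all types of the theory of free groups. It also characterizes elementary embeddings between arbitrary models.
\end{abstract}

\section{Introduction}

Fix a non-abelian torsion-free hyperbolic group $\Gamma$, and call \emph{model} any group with the same first-order theory. The finitely generated models are well understood, thanks to the methods created by Sela and by Kharlampovich and Myasnikov to solve Tarski's problem \cite{Se7,KM2}. They are hyperbolic, Sela classified them, and Perin described their elementarily embedded subgroups \cite{Pe}. Guirardel, Levitt and Sklinos gathered these results, and the homogeneity of free groups, into one statement \cite[Theorem 2.5]{GLS}: a partial elementary map between finitely generated models extends to an isomorphism between their relative cores. The converse also holds. So the relative core is a complete invariant for the types that are realized in finitely generated models.

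There are only countably many such types, whereas the theory has $2^{\aleph_0}$ types in one variable: one may prescribe the set of primes $q$ for which an element is a $q$-th power. Most types therefore live only in infinitely generated models, such as ultrapowers of $\Gamma$. These may contain $\Q$ and $\Z^n$. They offer no finite tower to descend and no co-Hopf property, so neither the definition of the core nor the proof in \cite{GLS} applies to them. The closest result that we know is due to Kharlampovich and Natoli \cite[Theorem 4.5]{KN}. It says that a countable elementary extension of $\Gamma$ whose finitely generated abelian subgroups are cyclic is an increasing union of towers over $\Gamma$. It does not say when two tuples have the same type.

In this paper we extend the theorem of \cite{GLS}, together with its converse, to all models. Nothing is assumed about their cardinality or their abelian subgroups.

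Like \cite{GLS}, we treat parts of the solution to Tarski's problem as black boxes. We use three of them:
\begin{itemize}
\item simple towers are elementary extensions;
\item Sela's uniform bound on the number of strictly solid families;
\item quantifier elimination, in the form given by Kharlampovich and Myasnikov \cite{KM3}.
\end{itemize}
They are stated in Subsection \ref{tools}. The idea that solid families govern definable sets comes from Sela's proof of quantifier elimination. What we add is that these families assemble into a single group, which is found in every model, and whose abstract isomorphism class determines the type.

\section{Overview of the paper}

\paragraph{Moves and solid subgroups.}
Let $M$ be a model and $A$ a subgroup. Since $M$ itself may have no useful splitting, we work with its finitely generated subgroups. If such a subgroup $L$ splits over abelian groups, its embedding in $M$ can be changed by bending along edges, or by choosing another non-abelian solution of the quadratic equation carried by a surface. We call the resulting homomorphism a \emph{move}, and a succession of moves a \emph{deformation}. A one-ended subgroup is \emph{solid} if all its moves are injective. These notions are taken relative to a finitely generated subgroup of $A$. They adapt Perin's related morphisms \cite{Pe} and Sela's strictly solid specializations \cite{Se3}.

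\paragraph{Cores.}
A \emph{hull} of $A$ in $M$ is an increasing union of solid subgroups into which every solid subgroup can be moved, in a coherent way (Definition \ref{hull}). The \emph{core of $M$ relative to $A$} is the free product of a hull with those one-ended factors of the core of $\Gamma$ that cannot be moved into the hull (Definition \ref{core}). It need not be finitely generated. For instance, it contains all roots of elements of $A$.

Recall that an isomorphism $f:A\to A'$ between subgroups of $M$ and $M'$ is a \emph{partial elementary map} if every tuple of $A$ has the same type in $M$ as its image has in $M'$.

\begin{thm}[see Theorems \ref{direct} and \ref{converse}, and Proposition \ref{fg}]\label{main}
Let $M,M'$ be arbitrary groups elementarily equivalent to a non-abelian torsion-free hyperbolic group $\Gamma$. Let $A<M$ and $A'<M'$ be countable subgroups.
\begin{enumerate}
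\item $M$ has a core $C$ relative to $A$. It is countable, and unique up to an isomorphism fixing $A$. If $M$ is finitely generated, it is the relative core of \cite{GLS}.
\item Let $C'$ be the core of $M'$ relative to $A'$. An isomorphism $f:A\to A'$ is a partial elementary map from $M$ to $M'$ if and only if it extends to an isomorphism $C\to C'$.
\end{enumerate}
\end{thm}

We do not define cores relative to uncountable subgroups. They are not needed to decide whether a map is elementary, since this is tested on finite tuples.

\paragraph{Types and elementary embeddings.}
Applying the theorem to finitely generated subgroups, we get:

\begin{cor}
Two finite tuples $\bar a$ and $\bar a'$, in arbitrary models, have the same type if and only if some isomorphism between the cores relative to $\grp{\bar a}$ and $\grp{\bar a'}$ sends $\bar a$ to $\bar a'$.
\end{cor}

We also get an analogue of Perin's theorem, with no restriction on cardinality.

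\begin{cor}[see Subsection \ref{embeddings}]\label{elem}
Let $N<M$ be two models. The following are equivalent:
\begin{enumerate}
\item $N$ is elementarily embedded in $M$;
\item for all finitely generated subgroups $L<M$ and $B<L\cap N$, some deformation of $L$ relative to $B$ has image in $N$.
\end{enumerate}
\end{cor}

\paragraph{The proof.}
In Section \ref{solid} we show that a solid group can be moved into any model containing its parameters. In Section \ref{cores} we prove a weak amalgamation property for solid groups. It replaces the co-Hopf property, and it yields existence and uniqueness of hulls by the method of generic limits \cite{KR,Ku}. This gives the ``only if'' part of Theorem \ref{main}.

The converse occupies Section \ref{conv}. By quantifier elimination, the main task is to copy a finitely generated group $L>A$ over $A'$ without making any new system of equations solvable. We deform $L$ into $C$, cross over to $C'$, and undo the deformation generically. The obstacle is that a generic copy of an element has fewer roots than the original, so that some bendings cannot be undone. We therefore allow only those bendings that can. The key step is Proposition \ref{key}, which says that they suffice to come within one move of the core.

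\section{Preliminaries}

We follow \cite{GLS} for surface-type vertices, exceptional surfaces, \'etages, towers and prototypes. Section numbers in \cite{GLS} refer to the arXiv version of July 2020.

\subsection{Models}

By \cite[\S7]{GLS} we may assume that $\Gamma=P_1*\dots*P_p*\F_2$, where $p\ge0$ and the $P_i$ are one-ended prototypes. We fix a monster model $\M\succeq\Gamma$, and we view models as small elementary subgroups of $\M$. Let $\U$ be a non-principal ultrafilter on $\mathbb N$. The ultrapower $\Gamma^\U$ is $\aleph_1$-saturated, and every countable subset of $\M$ lies in an elementary copy of $\Gamma^\U$ over $\Gamma$.

The group $\M$ is torsion-free and CSA, so roots are unique. Its finitely generated subgroups are $\Gamma$-limit groups. By \cite[\S1]{Se7}, their abelian subgroups are finitely generated, and $\Gamma$ is equationally noetherian. Hence the homomorphisms from a finitely generated group to $\M$ form a definable set, and their kernels satisfy the ascending chain condition.

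We write $Z(E)$ for the centralizer in $\M$ of a non-trivial element or abelian subgroup $E$. It is a saturated model of the theory of $(\Z,+)$. An element is \emph{rootless} if it is not a proper power in $\M$. Every $Z(E)$ contains a rootless element, and such an element generates $Z(E)$ modulo $k$-th powers, for every $k$. We say that $E$ is \emph{discrete} if it is generated by a power of a rootless element. A finitely generated $E$ which is not discrete either has rank at least $2$, or is generated by an element having roots of unbounded order.

\subsection{Moves}

A \emph{marked group} is a finitely generated subgroup $L<\M$, together with a finitely generated subgroup $A_L<L$ of \emph{parameters}. It is \emph{plain} if $A_L=1$. Splittings, Grushko decompositions and one-endedness are always relative to $A_L$. For marked groups, the notation $L\le K$ includes the condition $A_L\le A_K$.

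\begin{dfn}[Move, deformation]
Consider a splitting of $L$ over abelian groups. Edge groups may be trivial, and the splitting need not be minimal. Distinguish some non-exceptional surface-type vertices, other than the vertex carrying $A_L$. A homomorphism $h:L\to\M$ is a \emph{move} if, for some such splitting:
\begin{itemize}
\item $h$ is the identity on $A_L$;
\item $h$ is a conjugation on each edge group, and on each non-abelian vertex group which is not distinguished;
\item each distinguished vertex group has non-abelian image.
\end{itemize}
A \emph{deformation} is a composition of moves, each defined on the image of the previous one.
\end{dfn}

\begin{lem}\label{restrict}
If $L\le K$, every move of $K$ restricts to a move of $L$.
\end{lem}

\begin{proof}
Use the induced splitting of $L$. Let $Q$ be a conjugate of a distinguished vertex group. If $L\cap Q$ has finite index in $Q$, it is a non-exceptional surface group, and its image is non-abelian because $\M$ is CSA. We distinguish it, adding terminal edges for unused boundary components. Otherwise $L\cap Q$ is a free product of boundary subgroups and a free group. We then refine the splitting accordingly, over the trivial group.
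\end{proof}

\subsection{The JSJ decomposition}\label{jsj}

A one-ended marked group is \emph{special} if it is plain, and is either abelian or a non-exceptional closed surface group. Otherwise it is \emph{regular}. A special group has a non-injective move with values in itself. For surface groups, take the retraction given by a retractable splitting \cite[\S4.5]{GLS}.

Let $L$ be regular. Its canonical abelian JSJ tree \cite[Theorem 9.5]{GL} is bipartite. The vertices of one kind have pairwise distinct maximal abelian stabilizers. The others have non-abelian stabilizers, and the tree is $1$-acylindrical near them. We modify this tree in three ways.
\begin{itemize}
\item If $A_L\ne1$ is abelian and fixes no abelian vertex, we add a terminal vertex carrying its centralizer in $L$.
\item We cut once-punctured Klein bottles, and the closed exceptional surface, along their special curves, as in \cite[\S3.6]{GLS}.
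\item We enlarge each non-abelian vertex group, other than the non-exceptional surface groups, by adjoining the roots in $L$ of its incident edge groups.
\end{itemize}
The resulting tree $T_L$ has \emph{abelian} vertices, non-exceptional \emph{surface} vertices, and other vertices which we call \emph{rigid}. For an abelian vertex $a$ with stabilizer $Z_a$, let $E_a$ be the root closure in $Z_a$ of the subgroup generated by the incident edge groups and the conjugates of $A_L$ contained in $Z_a$. We call $a$ discrete if $E_a$ is discrete.

A subgroup of $L$ is \emph{frozen} if it lies in a rigid vertex stabilizer or in some $E_a$. A \emph{weak move} is a homomorphism $L\to\M$ which is the identity on $A_L$ and a conjugation on each frozen subgroup. We use the following standard facts.

\begin{enumerate}
\item[(J1)] The moves of $L$ are the weak moves under which every surface vertex group has non-abelian image.
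\item[(J2)] A frozen subgroup is elliptic in every splitting over root-closed abelian subgroups. Any other subgroup fails to be elliptic in some such splitting. One may take either a splitting in which all rigid and abelian vertex groups are elliptic, or an HNN extension over a subgroup of corank one of some $Z_a$, containing $E_a$. In particular, a frozen subgroup of $L$ is frozen in every regular $K\ge L$.
\item[(J3)] Let $K\ge L$ be regular, and let $Q$ be a surface vertex stabilizer of $T_K$ with $L\cap Q$ non-abelian. Then $L\cap Q$ has finite index in $Q$, and is the group of a subsurface of a surface of $T_L$. Different $L$-orbits of vertices give disjoint subsurfaces.
\item[(J4)] If $L$ has a non-injective move, it has a non-injective move killing no element of a given finite subset of $L\setminus\{1\}$.
\end{enumerate}

The first three facts express that an abelian splitting of $L$ can only cut surfaces along curves and split the groups $Z_a$ relative to $E_a$. See \cite{GL}, and compare \cite[Lemma 3.6, \S5.4, \S9.3]{GLS}. Exceptional surfaces with boundary cause no trouble. Their essential two-sided curves, other than the special one, bound M\"obius bands, and a homomorphism which is a conjugation on a subgroup is the same conjugation on its roots. Fact (J4) holds because a move is a strict map in Sela's sense, so that its precompositions with modular automorphisms discriminate $L$. See \cite[\S1]{Se7} and \cite[Appendix]{GLS}.

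By (J1), being a move is a definable condition. Moreover the inverse of an injective move is a move, and an injective move followed by a move is a move.

\paragraph{Coordinates.}
A homomorphism defined on $L$ is described by a homomorphism on each vertex group of $T_L/L$ and a conjugator for each edge. For a weak move, we may take the vertex homomorphisms to be the inclusion on rigid groups and on the groups $E_a$. A weak move is then given by the following independent \emph{coordinates}, up to conjugation if $L$ is plain:
\begin{itemize}
\item for each edge joining an abelian vertex $a$ to a rigid vertex, an element of $Z(E_a)$ by which the conjugator is multiplied;
\item for each element $t$ of a basis of a complement of $E_a$ in $Z_a$, an element of $Z(E_a)$ by which $t$ is multiplied;
\item for each surface vertex, a solution $(t_i,x_j,y_j)$ of its equation
\[\textstyle\prod_i t_ic_it_i\m=\prod_j[x_j,y_j]\qquad\text{or}\qquad\prod_i t_ic_it_i\m=\prod_j x_j^2,\]
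where the coefficients $c_i$ lie in the adjacent groups $E_a$.
\end{itemize}
The coordinates of the first two kinds are the \emph{twists at $a$}. A solution is \emph{abelian} if the elements $t_ic_it_i\m$, $x_j$, $y_j$ all commute.

\subsection{Results used as black boxes}\label{tools}

\begin{thm}[{\cite{Se7}, see \cite[Theorem 2.1]{GLS}}]\label{tarski}
If a torsion-free hyperbolic group $G$ is a simple tower over a non-abelian subgroup $H$, then $H\preceq G$.
\end{thm}

\begin{thm}[{\cite[Theorems 2.5 and 2.9]{Se3}, \cite[\S3]{Se7}}]\label{bound}
Let $L$ be regular, with $\Gamma\le A_L$. Consider the embeddings $h:L\to\M$ fixing $A_L$ such that every weak move of $h(L)$ is injective. They fall into finitely many classes modulo weak moves.
\end{thm}

This is Sela's bound on the number of rigid specializations and of strictly solid families. The bound does not depend on the value of the parameters, so it holds in $\M$. An embedding as in the statement is rigid or strictly solid, because no member of its family factors through a proper quotient. See \cite[\S5.2]{BS} for the terminology.

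\begin{thm}[{\cite[Theorem 21]{KM3}}]\label{qe}
Every definable subset of $\Gamma^n$ is defined by a boolean combination of formulas
$\exists y\,\forall z\,\big(U(x,y)=1\wedge\neg(V(x,y,z)=1)\big)$,
where $U=1$ and $V=1$ are finite systems of equations with constants in $\Gamma$.
\end{thm}

We need two further tools. Let $G_n$ be groups satisfying the universal theory of $\Gamma$. Suppose that they act acylindrically on pointed hyperbolic graphs $(X_n,o_n)$, with all constants independent of $n$. Let $G=\prod G_n/\U$, which embeds in $\M$. The \emph{bounded subgroup} $G_b<G$ consists of the classes of sequences $(g_n)$ with $d(o_n,g_no_n)$ bounded.

\begin{thm}[Shortening argument]\label{short}
Let $L<G$ be regular, with $A_L<G_b$ trivial or non-abelian. Suppose that the inclusion is the limit of homomorphisms $h_n:L\to G_n$. Suppose also that each $h_n$ minimizes the displacement of $o_n$ by a fixed generating set, among its precompositions with modular automorphisms relative to $A_L$ (and among their conjugates, if $L$ is plain). Then $L<G_b$.
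\end{thm}

This is the argument of Rips and Sela \cite{RS}, in the form given for uniform families in \cite[Theorem 5.29]{GH}. See \cite[\S3]{AF} for the relative version. When $A_L$ is non-abelian, it fixes the base point of the limiting $\mathbb R$-tree and no other point, which is what the relative version uses.

The \emph{Scott complexity} of a finitely generated torsion-free group is the pair formed by the rank of the free part and the number of one-ended factors in its Grushko decomposition. Such pairs are ordered lexicographically.

\begin{thm}[Louder \cite{Lo}]\label{louder}
Let $G<G'$ be finitely generated torsion-free groups, with $G'$ generated by $G$ and proper roots of elements $\gamma_1,\dots,\gamma_k\in G$. Assume that, in $G$, no $\gamma_i$ is a proper power and the $2k$ elements $\gamma_i^{\pm1}$ are pairwise non-conjugate. Then the Scott complexity of $G'$ is at most that of $G$. In case of equality, $G$ is a free product of one-ended and infinite cyclic groups, with each $\gamma_i$ conjugate into a factor.
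\end{thm}

\section{Solid groups}\label{solid}

\subsection{First properties}

\begin{dfn}[Solid group]
A one-ended marked group is \emph{solid} if all its moves are injective.
\end{dfn}

A solid group is regular, and it satisfies $Z_a=E_a$ for all $a$. By (J1), its image under a move is solid, and solidity may be tested in any model containing it. By Lemma \ref{restrict}, a deformation of $K$ restricts to a move on every solid $L\le K$.

Starting from any marked group, apply non-injective moves as long as possible. The process stops by the chain condition, and it ends with a free product of solid groups. We call this \emph{solidifying} the group.

\begin{lem}\label{bounded}
Let $G$ be as in Theorem \ref{short}, and let $L<G$ be a marked group with $A_L<G_b$ trivial or non-abelian. Then $L$ has a deformation with image in $G_b$.

In particular, if $G_b$ is non-abelian, it is \emph{equationally closed} in $G$: a positive existential formula with parameters in $G_b$ which holds in $G$ also holds in $G_b$.
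\end{lem}

\begin{proof}
By the chain condition, we may assume that $L$ has no non-injective move with values in $G$. Then $L$ is a free product of regular groups. Write the inclusion of each factor as a limit of homomorphisms to $G_n$, and replace these by shortest ones. The new limit is a move, so it is injective. By Theorem \ref{short} its image lies in $G_b$.
\end{proof}

Each $P_i$ is a plain solid group, because moves are preretractions and $P_i$ is a prototype \cite[\S9.7]{GLS}. Say that a plain solid group is \emph{maximal} if every move from it into a plain solid group is onto. Say that two such groups are \emph{equivalent} if a move sends one onto the other.

\begin{lem}\label{plain}
Every plain solid group can be moved into exactly one $P_i$. A move of $P_i$ into $\Gamma$ is an isomorphism onto a conjugate of $P_i$. Consequently $P_1,\dots,P_p$ represent the equivalence classes of maximal plain solid groups.
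\end{lem}

\begin{proof}
Apply Lemma \ref{bounded} to $\Gamma^\U$, using the Cayley graph of $\Gamma$. The bounded subgroup is $\Gamma$. So a plain solid group moves into $\Gamma$, hence into some $P_i$ by one-endedness. It contains a non-trivial frozen element, whose conjugacy class determines $i$. The second assertion follows because $P_i$ is co-Hopfian, and the third follows from the first two.
\end{proof}

\subsection{Comparing JSJ decompositions}

For a surface $\Sigma$ with $b$ boundary components, let $d(\Sigma)=-3\chi(\Sigma)-b$. This integer is non-negative if $\chi(\Sigma)<0$, and positive if $\Sigma$ is non-exceptional. It is multiplied by at least $k$ in a $k$-fold cover. Its sum over components decreases when one cuts along an essential two-sided curve, discarding a M\"obius band if one appears.

Let $L\le K$ be regular. Denote by $S_K\subset T_K$ the minimal $L$-invariant subtree, or a fixed vertex if $L$ is elliptic. The edges of $S_K$ have non-trivial stabilizer in $L$, by one-endedness. So the surface vertices of $S_K$ are those whose stabilizer in $L$ is non-abelian. Let $\tau_L(K)$ be the sum of $d(\Sigma)$ over the $K$-orbits of these vertices.

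\begin{lem}\label{compare}
Let $L\le K\le K'$ be regular. Then $\tau_L(K')\le\tau_L(K)$. If equality holds:
\begin{enumerate}
\item each surface vertex of $S_K$ has the same stabilizer as a surface vertex of $S_{K'}$, and this gives a bijection between their $K$-orbits and their $K'$-orbits;
\item there is a $K$-equivariant map $\varphi:K\cdot S_K\to T_{K'}$ extending this correspondence, which sends rigid vertices to rigid vertices, and edges to edges or vertices.
\end{enumerate}
\end{lem}

\begin{proof}
By (J3), the surfaces counted in $\tau_L(K')$ are finitely covered by disjoint subsurfaces of those counted in $\tau_L(K)$. This gives the inequality. In case of equality, all the covers are trivial and the subsurfaces are exactly the whole surfaces. This gives (1).

A rigid vertex group of $T_K$ is frozen in $K'$, so it fixes a unique rigid vertex of $T_{K'}$. Send an abelian vertex $a$ to the abelian vertex fixed by $E_a$, if there is one. Otherwise $E_a$ fixes a unique vertex, which is also the image of every neighbour of $a$, and we send $a$ there. This defines $\varphi$.
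\end{proof}

\subsection{Moving a solid group into a model}

\begin{prop}\label{intomodel}
If $L$ is solid and $N\preceq\M$ contains $A_L$, then some move of $L$ has image in $N$.
\end{prop}

Theorem \ref{bound} does not apply directly, because a weak move of a solid group may give a surface group abelian image. Most of the proof deals with such surfaces.

\begin{proof}
First assume $\Gamma\le A_L$. We argue by induction on $\tau(L)=\tau_L(L)$.

Suppose that no surface equation of $L$ has an abelian solution. Then all weak moves are moves. By Theorem \ref{bound}, the class of the inclusion, for a definable equivalence relation, has finitely many conjugates over $A_L$. So this class has a representative in $N$, as required.

Now suppose that the equation of a surface vertex group $Q$ has an abelian solution. Let $g_1,\dots,g_k$ be elements of $\M$, each of which conjugates a non-trivial frozen element of $L$ into the centralizer of another. Solidify $\grp{L,g_1,\dots,g_k}$, and identify $L$ with its image. The result $K$ is one-ended, because free factors are malnormal. We call it an \emph{enlargement} of $L$.

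Consider the union of $S_K$ and the edges joining it to abelian vertices. This subtree meets its translate by each $g_i$, so the union of its $K$-translates is connected. Hence every surface vertex of $T_K$ has a translate in $S_K$. By Lemma \ref{compare}, $\tau(K)=\tau_L(K)\le\tau(L)$. If the inequality is strict, we move $K$ into $N$ by induction, and we restrict to $L$. So we may assume that $Q$ remains a surface vertex group in all iterated enlargements. We derive a contradiction.

After one enlargement, the abelian solution lies in $L$. Take the coefficients $c_i$ in $Q$, and $t_1=1$. Let $Y$ be the abelian group generated by the elements $t_ic_it_i\m$, together with $\prod x_j$ in the non-orientable case. Let $\Pi=\grp{Q,Y,t_2,\dots,t_b}$. Its action on $T_L$ shows that $\Pi$ has a centered splitting with central group $Q$ and bottom group $Y$. It is one-ended as a plain group \cite[\S5.3]{GLS}. Consider a homomorphism $\Pi\to\M$ which is the identity on $Y$ and gives $Q$ non-abelian image. It is given by a new solution for $Q$, so up to conjugation it extends to a move of $L$. Therefore
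\begin{equation}\label{star}
\text{every such homomorphism is injective.}\tag{$*$}
\end{equation}

Suppose that $\Pi$ is a closed surface group. Then $Y=\grp r$, and the coefficients $t_ic_it_i\m$ are either $r^2$ alone, or $r$ and $r^{\pm1}$. Since $Q$ is non-exceptional, one of the identities
\[r^2=r^2y^2y^{-2},\qquad r\,r\m=[y,1]=y^2y^{-2},\qquad r\cdot yry\m=(ry)^2y^{-2}\]
gives a non-abelian solution in the free group on $r,y$. Sending $y$ outside $Z(r)$ contradicts \eqref{star}.

Otherwise, the centered splitting is the JSJ decomposition of $\Pi$. For cyclic $Y$ this is in \cite[\S10.6]{GLS}. For non-cyclic $Y$, it holds because the $c_i$ have non-cyclic centralizer, so they are not interior curves of a larger surface. By \eqref{star}, $\Pi$ is then a plain solid group, so it moves into $\Gamma$. This provides an element $g$ with $gYg\m<\Gamma$, and a non-abelian solution in $\Gamma$ of the equation conjugated by $g$. Enlarge $L$ by $g$. Using this solution as a coordinate gives a move which fixes $\Gamma$ and sends $gQg\m$ into $\Gamma$. It is not injective, and this is the desired contradiction.

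Finally let $A_L$ be arbitrary. Let $N_0$ be a countable model containing $A_L$ and $\Gamma$. Every solid $L'$ with parameters $A_L$ moves into $N_0$. If $L'$ is plain, this is Lemma \ref{plain}. Otherwise, solidify $\grp{L',\Gamma}$ relative to $\grp{A_L,\Gamma}$ and apply the first case. We apply this to the images of $L$ under automorphisms of $\M$ fixing $A_L$. It shows that the class of the inclusion modulo moves has countably many conjugates over $A_L$. By saturation it has finitely many, so it has a representative in $N$.
\end{proof}

\section{Extending a partial elementary map to the core}\label{cores}

Fix a model $M$ and a countable subgroup $A\ne1$. Let $\Sol(A)$ be the class of solid groups $L<\M$ with $1\ne A_L\le A$. When $A$ is non-abelian, we require $A_L$ to be non-abelian too. An \emph{arrow} $L\to K$ is a move of $L$ with image in $K$, where $L,K\in\Sol(A)$ and $A_L\le A_K$. Arrows are injective, and they compose.

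\subsection{Weak amalgamation}

For an arrow $j:L\to K$, let $X(j)$ be the set of maps $k\circ j$, with $k$ a move of $K$. If $j':K\to K'$ is an arrow, then $X(j'j)\subset X(j)$. We say that $j$ is \emph{stable} if equality holds for every $j'$. In that case every $j'j$ is stable too.

\begin{lem}\label{stable}
Every $L\in\Sol(A)$ is the source of a stable arrow.
\end{lem}

\begin{proof}
Given an arrow $L\to K$, identify $L$ with its image. Let $n(K)$ be the number of $K$-orbits of edges meeting $S_K$. Choose the arrow so that $(\tau_L(K),n(K))$ is lexicographically minimal. Consider an arrow $K\to K'$, and identify $K$ with its image. We must show that every move $h$ of $K$ agrees on $L$ with a move of $K'$.

By minimality $\tau_L(K')=\tau_L(K)$, so Lemma \ref{compare} provides a map $\varphi$. The subtree $\varphi(S_K)$ is $L$-invariant, so it contains all edges of $S_{K'}$. Since $n(K')\ge n(K)$, the map $\varphi$ collapses no edge of $S_K$, and it sends distinct $K$-orbits of edges to distinct $K'$-orbits. The same holds for surface vertices.

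We may therefore define a move $h'$ of $K'$ by transporting, through $\varphi$, the coordinates of $h$ at the edges and surfaces of $S_K$. The other coordinates of $h'$ are those of the inclusion. Up to conjugation, the restrictions of $h$ and $h'$ to $L$ are computed from the coordinates met along paths in $S_K$. So they differ by a conjugation. The conjugator centralizes $A_L$, hence centralizes $A$, and we absorb it into $h'$.
\end{proof}

Suppose that an inclusion $L\le L^+$ is stable. Then, for every arrow $j:L^+\to K$, there is a move $k$ of $K$ with $kj=\id$ on $L$. Since this condition is definable, $k$ may be chosen with values in any model containing $L$ and $K$.

\subsection{Hulls}

\begin{dfn}[Hull]\label{hull}
A \emph{hull} of $A$ in $M$ is a countable subgroup $H<M$ containing $A$, with the following property. For every finite $S\subset H$, there is $L\in\Sol(A)$ such that:
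\begin{itemize}
\item $S\subset L<H$ and $S\cap A\subset A_L$;
\item for every arrow $j:L\to K$ with $K<M$, some move $k$ of $K$ has image in $H$ and satisfies $kj=\id$ on $S$.
\end{itemize}
\end{dfn}

This definition only involves $M$ and $A$. By Proposition \ref{intomodel}, the second condition then holds for all $K<\M$. It is preserved if $L$ is replaced by a larger solid subgroup of $H$.

\begin{prop}\label{exist}
$A$ has a hull in $M$.
\end{prop}

\begin{proof}
Let $N\preceq M$ be countable and contain $A$. List the members $K_1,K_2,\dots$ of $\Sol(A)$ contained in $N$, each one infinitely often. We construct stable inclusions $L_i\le L_i^+$ inside $N$, with $L_i\le L_{i+1}$. We also construct homomorphisms
\[d_i:\grp{L_i^+,K_i}\to L_{i+1}\]
which fix $L_i$ and restrict to arrows on $L_i^+$ and on $K_i$.

Lemma \ref{stable} and Proposition \ref{intomodel} provide $L_1\le L_1^+$. Given $L_i\le L_i^+$, solidify $\grp{L_i^+,K_i}$ relative to the group generated by the parameters of both. We get a deformation $g$ onto a group $K$. This group is one-ended, because $L_i^+$ and $K_i$ embed in it and generate it, so it is solid. Let $j:K\to K^+$ be a stable arrow, with $K^+<N$. By stability of $L_i\le L_i^+$, there is a move $k$ of $K^+$ into $N$ with $kjg=\id$ on $L_i$. Set $L_{i+1}=kj(K)$, $L_{i+1}^+=k(K^+)$ and $d_i=kjg$.

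Let $H=\bigcup L_i$. The groups $A_{L_i}$ exhaust $A$, because a group equal to its own group of parameters is solid. Given $S$, choose $i$ with $S\subset L_i$ and $S\cap A\subset A_{L_i}$. We show that $L=L_{i+1}$ is suitable.

The inclusion $L_i\le L_{i+1}$ factors through $L_i^+$, so it is stable. Given an arrow $j:L_{i+1}\to K$, we may thus move $K$ so that $j$ becomes the identity on $L_i$. The group $K$ remains solid if we add $L_i$ to its parameters. By Proposition \ref{intomodel} we may move it into $N$ while fixing $L_i$. With its original parameters, it is now equal to some $K_n$ with $n\ge i$. Then $d_n$ moves it into $H$ and fixes $L_i$.
\end{proof}

\begin{lem}\label{retract}
Let $H$ be a hull, $K$ a marked group with $A_K\le A$, and $S\subset K\cap H$ a finite set. There is a homomorphism $K\to H$ which fixes $S$ and restricts to a move on every solid subgroup of $K$ meeting $\grp S$ non-trivially. In particular, every member of $\Sol(A)$ moves into $H$.
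\end{lem}

\begin{proof}
Let $L$ be given by Definition \ref{hull}. Solidify $\grp{L,K}$, and project onto the free factor $K_0$ containing the parameters. This factor contains the images of $L$ and of the solid subgroups in the statement. Apply the definition to the arrow $L\to K_0$.
\end{proof}

\begin{prop}\label{unique}
Let $H$ and $H'$ be hulls of $A$ in two models $M,M'\preceq\M$. There is an isomorphism $H\to H'$ which fixes $A$ and is a move on each solid subgroup.
\end{prop}

\begin{proof}
Write $H=\bigcup L_i$, where $L_{i+1}$ is associated by Definition \ref{hull} to a generating set of $L_i$, and the groups $A_{L_i}$ exhaust $A$. Write $H'=\bigcup L'_i$ in the same way.

By Lemma \ref{retract} there is an arrow $j_1:L_2\to L'_n$ for some $n$. View it as an arrow into $L'_{n+1}$. The definition gives an arrow $k_1:L'_{n+1}\to L_m$ with $k_1j_1=\id$ on $L_1$. In the same way we get an arrow $j_2:L_{m+1}\to L'_{n'}$ with $j_2k_1=\id$ on $L'_n$. Then $j_2=j_2k_1j_1=j_1$ on $L_1$. Continue, with increasing indices. The maps $j_i$ and $k_i$ converge to mutually inverse isomorphisms.
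\end{proof}

\subsection{The core}

\begin{dfn}[Relative core]\label{core}
Let $H$ be a hull of $A$ in $M$, with $H=1$ if $A=1$. A \emph{core of $M$ relative to $A$} is the abstract free product $C$ of $H$ and of those $P_i$ which cannot be moved into $H$. These subgroups of $\M$ are the \emph{factors} of $C$.
\end{dfn}

The classes of maximal plain solid groups are permuted by automorphisms of $\M$. So, by Lemma \ref{plain}, the isomorphism class of $C$ over $H$ does not depend on the elementary embedding of $M$ in $\M$.

\begin{thm}\label{direct}
Let $C$ and $C'$ be cores of two models $M$ and $M'$ relative to countable subgroups $A$ and $A'$. Every partial elementary map $f:A\to A'$ extends to an isomorphism $C\to C'$. In particular, the relative core is unique.
\end{thm}

\begin{proof}
Embed $M$ and $M'$ in $\M$ so that $f$ becomes the identity. Proposition \ref{unique} gives an isomorphism between the hulls. Since it is a move on each solid subgroup, the same groups $P_i$ can be moved into the two hulls.
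\end{proof}

We record the properties of the core that will be needed for the converse.

\begin{lem}\label{props}
Let $C$ be a core relative to $A\neq1$.
\begin{enumerate}
\item Every member of $\Sol(A)$, and every plain solid group, moves into a factor of $C$.
\item The factors of $C$ are closed under taking roots in $\M$.
\item If two non-trivial finite tuples, each contained in a factor, are conjugate in $\M$, then they lie in the same factor and are conjugate there.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemmas \ref{retract} and \ref{plain}. The other two hold for the $P_i$ because $\Gamma\preceq\M$. For $H$, apply Lemma \ref{retract} to a group containing the root or the conjugator. Finally, if a conjugate of $P_i$ meets $H$ non-trivially, Lemma \ref{retract} moves $P_i$ into $H$, so $P_i$ is not a factor.
\end{proof}

\section{From an isomorphism of cores to a partial elementary map}\label{conv}

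This section is devoted to the converse of Theorem \ref{direct}.

\begin{thm}\label{converse}
Let $C$ and $C'$ be cores of two models relative to countable subgroups $A$ and $A'$. If an isomorphism $f:A\to A'$ extends to an isomorphism $F:C\to C'$, then $f$ is a partial elementary map.
\end{thm}

\subsection{Specializations}

A \emph{specialization} is a homomorphism $\psi$ from a small subgroup of $\M$ to $\M$ which preserves positive existential formulas, evaluated in $\M$. By saturation, it extends to a specialization on any larger small subgroup.

The next lemma is a form of the generalized Merzlyakov theorem \cite{Se2,KM1}, with coefficients in $\M$.

\begin{lem}\label{extend}
A specialization $\psi$ may be extended so as to achieve any one of the following.
\begin{enumerate}
\item A given element of $\M$ has a preimage.
\item Let $\psi(c)=r^n$, with $r$ rootless and $n\ge1$. A given $n$-th power $z\in Z(r)$ has a preimage in $Z(c)$.
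\item Consider the equation of a non-exceptional surface, with non-trivial coefficients $c_i$, which has a non-abelian solution. A given solution of the equation with coefficients $\psi(c_i)$ is the image of a solution.
\end{enumerate}
\end{lem}

\begin{proof}
In our applications $\psi$ has countable domain, so we may assume that it is defined on a copy $N$ of $\Gamma^\U$. In each case we construct a model $N'\succeq N$, which we embed in $\M$ over $N$, and an equationally closed subgroup $D<N'$ containing $N$. Every homomorphism $D\to\M$ is then a specialization.

(1) Let $\F$ be a finitely generated free group. By Theorem \ref{tarski}, $N\preceq N'=(\Gamma*\F)^\U$. Let $\Gamma*\F$ act on the tree with trivial edge stabilizers whose quotient is a rose with vertex group $\Gamma$. The bounded subgroup is $D=N*\F$, so it is equationally closed by Lemma \ref{bounded}. We extend $\psi$ to $\F$ as we wish.

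(2) Write $c=(c_k)$, and let $R_k$ be the centralizer of $c_k$ in $\Gamma$. The group $\Gamma$ is hyperbolic relative to $R_k$, so it acts acylindrically on the coned-off Cayley graph. For this action, the bounded subgroup of $\Gamma^\U$ is generated by $\Gamma$ and $R_k^\U$. By Baumslag's lemma \cite[\S A.1]{GLS}, it is the amalgam $\Gamma_k=\Gamma*_{R_k}R_k^\U$. So $\prod\Gamma_k/\U$ is equationally closed in $N'=(\Gamma^\U)^\U$.

The Bass--Serre trees of the groups $\Gamma_k$ are $2$-acylindrical. The corresponding bounded subgroup is $D=N*_YY'$, where $Y$ and $Y'$ are the centralizers of $c$ in $N$ and $N'$. So $D$ is equationally closed in $N'$. Since $Y$ is $\aleph_1$-saturated, it is pure-injective. Hence $Y'=Y\times V$, with $V$ a non-zero $\Q$-vector space.

Write $z=w^n$, with $w\equiv r^{\alpha_k}$ modulo $k$-th powers. By saturation there is $u\in Y$ with $u\equiv c^{\alpha_k}$ modulo $k$-th powers, for all $k$. Then $z\psi(u)\m$ has roots of all orders. Extend $\psi$ to $V$ by sending some $v\ne1$ to this element. Then $\psi(uv)=z$.

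(3) By (1) we may assume $t_1=1$. Write the coefficients as sequences in $\Gamma$. For almost every $k$, adjoining a formal solution to the $k$-th equation defines a simple \'etage $\Gamma_k$ over $\Gamma$. By Theorem \ref{tarski}, $N\preceq N'=\prod\Gamma_k/\U$.

Let $X$ be the Cayley graph of the surface group, coned off along its boundary subgroups. Glue copies of $X$ along cone points, following the Bass--Serre tree of $\Gamma_k$. The resulting graphs are uniformly hyperbolic. A long geodesic either runs for a long time in one copy of $X$, or crosses many copies. The action on $X$ is acylindrical and the trees are $2$-acylindrical, so the actions of the $\Gamma_k$ are uniformly acylindrical.

The bounded subgroup $D$ is generated by $N$ and the formal solution. The surface equation is its only defining relation over $N$. This follows from normal forms, using Baumslag's lemma in the surface group for those syllables that are unbounded powers of boundary elements. So we may send the formal solution to the given one.
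\end{proof}

After each application we restrict $\psi$ to a countable subgroup again.

\begin{dfn}[Lift]
Let $L$ be a marked group, and $f:A_L\to\M$ a homomorphism. A \emph{lift of $L$ over $f$} is a homomorphism $h:L\to\M$ extending $f$, such that $\psi h=\id$ for some specialization $\psi$.
\end{dfn}

\begin{lem}\label{lifting}
Let $L$ be regular. Let $g':L\to\M$ be a homomorphism giving each surface vertex group non-abelian image, and let $\psi$ be a specialization such that $\psi g'$ is a weak move. Suppose that, at each abelian vertex $a$, one of the following holds:
\begin{itemize}
\item the twists of $\psi g'$ at $a$ are trivial;
\item for some $n$ they are $n$-th powers, and $\psi$ sends an element of $Z(g'E_a)$ to the $n$-th power of a rootless element.
\end{itemize}
Then, after extending $\psi$, there is $h:L\to\M$ such that $\psi h=\id$, the maps $h$ and $g'$ agree on $A_L$, and $g'h\m$ is a move of $h(L)$.
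\end{lem}

\begin{proof}
Describe $g'$ by vertex homomorphisms and edge conjugators. By Lemma \ref{extend}(1), we may conjugate the vertex homomorphisms so that $\psi$ sends this description to the description of $\psi g'$ by coordinates. The vertex carrying $A_L$ needs no change. Now correct the coordinates one at a time. A twist is cancelled by a preimage of its inverse, given by Lemma \ref{extend}(2). The solution at a surface vertex is replaced by a preimage of the solution describing the inclusion, given by Lemma \ref{extend}(3). The result is $h$, and the last assertion follows from (J1).
\end{proof}

\subsection{Reductions}

If $a$ is a discrete vertex, then $E_a$ is generated by the $n_a$-th power of a rootless element, for some $n_a\ge1$.

\begin{dfn}[Admissible move, reduction]
A move of a regular group is \emph{admissible} if it has coordinates whose twists are $n_a$-th powers at each discrete vertex $a$, and trivial at the other abelian vertices.

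A \emph{reduction} of a marked group is a non-injective move which is the identity on all factors of a Grushko decomposition but one. On the remaining factor, it is one of the following:
\begin{itemize}
\item the trivial map, for a plain infinite cyclic factor;
\item a surjection onto $\grp r$, with $r$ a rootless element centralizing the factor, for a special abelian factor;
\item the retraction given by a retractable splitting, for a special surface factor;
\item an admissible move, for a regular factor.
\end{itemize}
A marked group is \emph{irreducible} if it has no reduction.
\end{dfn}

By the chain condition, finitely many reductions make any marked group irreducible. An irreducible group is a free product of regular groups whose admissible moves are all injective.

\begin{lem}\label{undo}
Let $g$ be a reduction of $L$. If $g(L)$ has a lift $h_1$ over $f$, then $L$ has a lift $h$ over $f$ such that $h_1gh\m$ is a move of $h(L)$.
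\end{lem}

\begin{proof}
Start from $g'=h_1g$, and change it on the one factor concerned. In the first two cases, use parts (1) and (2) of Lemma \ref{extend} respectively. In the last case, use Lemma \ref{lifting}. In the third case, use the proof of that lemma with the retractable splitting, for which only a surface solution has to be corrected.
\end{proof}

\subsection{Irreducible groups are one move away from solid groups}

\begin{prop}\label{key}
Let $L$ be a regular group whose admissible moves are all injective. There are a move $g$ of $L$ and a solid group $K\ge g(L)$, with $A_K=A_L$, such that $g$ sends frozen subgroups of $L$ to frozen subgroups of $K$.
\end{prop}

\begin{proof}
Let $E_{a,m}=\{x\in\M: x^{m!}\in E_a\}$, a finitely generated abelian group. Let $L_m$ be the abstract group obtained from the graph of groups $T_L/L$ by replacing each $Z_a$ with $E_{a,m}$. Retractions $Z_a\to E_a$ give maps $L\to L_1\le L_2\le\cdots$.

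Call a homomorphism $L_m\to\M$ \emph{good} if it fixes $A_L$, is a conjugation on rigid and abelian vertex groups, and gives surface vertex groups non-abelian image. A good homomorphism of $L_1$ extends uniquely to a good homomorphism of every $L_m$, and it induces a move of $L$.

Choose a maximal kernel $R_1$ of a good homomorphism of $L_1$. Then choose inductively a maximal kernel $R_{m+1}\supset R_m$ of a good homomorphism of $L_{m+1}$. By saturation, one good homomorphism $g$ kills every $R_m$. Its kernel on each $L_m$ is thus maximal. Let $K_m=g(L_m)$. We show that $K=K_m$ is suitable for large $m$.

Let $\mathcal Y_m$ be a set of representatives of the conjugacy classes of maximal abelian subgroups of $K_m$ which contain $g(E_a)$ for some non-discrete $a$. Let $K_m^+$ be obtained from $K_m$ by amalgamating $Y\times\Z^n$ along each $Y\in\mathcal Y_m$, with $n$ large.

\medskip
\emph{Step 1: for large $m$, the group $L$ embeds in $K_m^+$.}

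We change the twists of $g$ by elements of $K_m^+$. At a non-discrete vertex, we multiply each twist by its own new generator. At a discrete vertex $a$, the group $E_{a,m}$ contains a rootless element if $m$ is large. So we may multiply each twist by an element of $E_{a,m}$ to make it an $n_a$-th power. This defines a homomorphism $\tilde g:L\to K_m^+$, which agrees with $g$ on each frozen subgroup up to conjugation in $K_m^+$.

Let $\pi:K_m^+\to\M$ be the identity on $K_m$, and let it send each new generator to the element that cancels the corresponding twist. Then $\pi\tilde g$ is an admissible move. It is injective by assumption, so $\tilde g$ is injective.

\medskip
\emph{Step 2: for large $m$, the group $K_m$ is regular.}

For $m'>m$, the group $K_{m'}$ is generated by $K_m$ and finite-index overgroups of finitely many non-conjugate maximal abelian subgroups of $K_m$. Choosing adapted bases of these subgroups puts us in the setting of Theorem \ref{louder}. To work relative to $A_L\neq1$, we apply that theorem after amalgamating $A_L\times\Z$ along $A_L$. The Scott complexity is therefore eventually constant.

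The generator of a cyclic $Y\in\mathcal Y_m$ acquires a proper root in $K_{m'}$ for $m'$ large, and non-cyclic abelian groups are one-ended. So, if $m$ is large and $K_m$ is not one-ended, Theorem \ref{louder} gives a non-trivial free splitting of $K_m$ in which every $Y\in\mathcal Y_m$ is elliptic. This splitting extends to $K_m^+$, and $\tilde g(L)$ lies in a vertex stabilizer. That stabilizer contains the centralizers of its non-trivial elements. One recovers $g(L_m)$ from $\tilde g(L)$ by twisting and adding roots inside such centralizers. So $K_m$ is elliptic, a contradiction.

Suppose now that $K_m$ is special for infinitely many $m$. Then $L$ is plain and $K_m$ is non-abelian, so these $K_m$ are closed surface groups. The sequence is then eventually constant, so all vertices $a$ are discrete and $K_m^+=K_m$. By Step 1, $L$ is a one-ended subgroup of a non-exceptional closed surface group. So $L$ is special, a contradiction.

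\medskip
\emph{Step 3: for large $m$, each $Y\in\mathcal Y_m$ fixes a rigid or abelian vertex of $T_{K_m}$.}

This is true if $Y$ is not cyclic. So consider a generator $c$ of $g(E_a)$ having roots of unbounded order in $\bigcup K_m$. Fix $m_0$ such that Step 2 holds from $m_0$ on, and $m_1\ge m_0$ such that $\tau_{K_{m_0}}(K_m)$ is constant for $m\ge m_1$.

By Lemma \ref{compare}(2), the translation length of $c$ in $T_{K_m}$ is bounded. So $c$ is elliptic for large $m$. Suppose that it fixes only a surface vertex. This vertex lies in the minimal subtree of $K_{m_0}$, so its stabilizer is contained in $K_{m_1}$ by Lemma \ref{compare}(1). This stabilizer contains every root of $c$ in $K_m$, which is impossible for large $m$. So $c$, and its centralizer, fix a rigid or abelian vertex.

\medskip
\emph{Step 4: $g$ sends frozen subgroups of $L$ to frozen subgroups of $K_m$.}

Let $B<L$ be frozen, and suppose that $g(B)$ is not. Then $g(B)$ is not elliptic in some splitting of $K_m$ of one of the two kinds in (J2). This splitting extends to a splitting of $K_m^+$ over root-closed abelian groups. For the first kind, this follows from Step 3. For an HNN extension over a subgroup $Y_0$ of some $Y\in\mathcal Y_m$, replace $Y_0$ by $Y_0\times\Z^n$. Pulling back by $\tilde g$, we get a splitting of $L$ over root-closed abelian groups in which $B$ is not elliptic. This contradicts (J2).

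\medskip
\emph{Step 5: $K_m$ is solid.}

Suppose not. By (J4), it has a non-injective move $k$ such that $kg(Q)$ is non-abelian for every surface vertex group $Q$ of $L$. By Step 4, $kg$ is a good homomorphism of $L_m$. Its kernel is strictly larger than that of $g$, a contradiction.
\end{proof}

\subsection{Lifting over $f$}

We now use the isomorphism $F:C\to C'$ of Theorem \ref{converse}. We may assume $A\ne1$. The hulls are unions of subgroups that are one-ended relative to their parameters, so $F(H)=H'$. It follows that $F$ sends the other factors onto conjugates of factors. Changing $F$ by a conjugation on each of them, we assume that it sends factors onto factors.

By Lemma \ref{props}, $F$ preserves conjugacy in $\M$ between tuples contained in factors. It also preserves the property of being a $k$-th power in $\M$.

\begin{prop}\label{transfer}
Every marked group $L$, with parameters as in the definition of $\Sol(A)$, has a lift $h$ over $f$.

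Moreover, every solid $R\le L$ has a move $g$ into a factor of $C$ such that $Fgh\m$ is a move of $h(R)$.
\end{prop}

\begin{proof}
Reductions restrict to injective moves on solid subgroups. So by Lemma \ref{undo} we may assume that $L=L_0*\dots*L_s$ is irreducible.

By Proposition \ref{key} and Lemma \ref{props}(1), each $L_i$ has a move into a solid subgroup $K_i$ of a factor of $C$, sending frozen subgroups to frozen subgroups. Denote these moves by $g$, and define $g'=Fg$ on each $L_i$. Choose a solid group $K'_i\ge F(K_i)$ inside a factor of $C'$. For every frozen $B<L_i$, the group $g'(B)$ is frozen in $K'_i$.

For each abelian vertex $a$ of $T_{L_i}/L_i$, choose a rootless $u_a\in Z(g'E_a)$. If $g'(E_a)$ is discrete, we take for $u_a$ a root of its generator. It lies in the factor by Lemma \ref{props}(2), so we may assume that it is a frozen element of $K_i'$.

\medskip
\emph{Claim. There is a specialization $\psi$ such that $\psi g'$ is a weak move on each $L_i$, and each $\psi(u_a)$ is rootless.}

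\medskip
Given the claim, Lemma \ref{lifting} applies to each $L_i$ with $n=1$, and it provides $h$. The second assertion follows, because $R$ is conjugate into some $L_i$.

We prove the claim. By compactness, it suffices to find a homomorphism $\psi:D\to\M$ with these two properties, for any finitely generated $D$ containing the groups $K'_i$ and the elements $u_a$. Mark $D$ by the parameters of all the $K'_i$. Let $d:D\to D_1$ be a sequence of reductions, with $D_1$ irreducible. As above, each Grushko factor of $D_1$ has a move $k$ into a factor of $C'$.

We define $\psi_1$ on this Grushko factor by modifying $F\m k$ on its non-discrete abelian vertex groups $Z_b$. An element of $E_b$ is an $n$-th power in $\M$ exactly when its image under $F\m k$ is one. By quantifier elimination for $(\Z,+)$, the restriction of $F\m k$ to $E_b$ is therefore a partial elementary map between two centralizers. By saturation it extends to an elementary map on $Z_b$, and we use this extension. Thus $\psi_1$ sends rootless elements of rigid groups, and of non-discrete abelian vertex groups, to rootless elements. Let $\psi=\psi_1d$.

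Let $B'$ be a frozen subgroup of $K'_i$. At each stage of $d$, the solid group $K'_i$ is moved into a conjugate of a regular Grushko factor. So the image of $B'$ is frozen there, and each reduction is a conjugation on it. The same holds for $k$. By Lemma \ref{props}(3), $\psi$ agrees with $F\m$ on $B'$ up to conjugation. It agrees with $f\m$ on the parameters. Taking $B'=g'(B)$ shows that $\psi g'$ is a weak move on each $L_i$. Taking $B'=\grp{u_a}$ shows that $\psi(u_a)$ is rootless when $g'(E_a)$ is discrete.

Suppose that $g'(E_a)$ is not discrete. At each stage, the centralizer of its image lies in a rigid group, or is a non-discrete abelian vertex group. Admissible moves are conjugations on such groups. So $d(u_a)$ is conjugate to $u_a$, and it lies in a group on which $\psi_1$ preserves rootless elements. This proves the claim.
\end{proof}

\subsection{Adding constants}

Theorem \ref{qe} uses constants from $\Gamma$. We must therefore place an elementary copy of $\Gamma$ next to $A$, and another next to $A'$, in compatible positions.

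Let $\E$ be the set of tuples $\mu=(\mu_1,\dots,\mu_p)$ of embeddings $\mu_i:P_i\to\M$ whose images represent the $p$ classes of maximal plain solid groups. We identify $\mu$ with the images of generators. The automorphisms of $P_i$ which are moves have finite index in $\mathrm{Aut}(P_i)$ \cite[\S9.4]{GLS}. So $\E$ is definable over $\Gamma$.

\begin{lem}\label{keepE}
If $\mu\in\E$ has image in $L$, and $h$ is as in Proposition \ref{transfer}, then $h\mu\in\E$.
\end{lem}

\begin{proof}
Let $R$ be a plain solid subgroup of a factor of $C$. We first show that $R'=F(R)$ is solid. Suppose not. Let $K'\ge R'$ be a solid subgroup of the same factor of $C'$. Let $L'\ge K'$ contain the image of a non-injective move of $R'$, together with the conjugators defining that move. Apply Proposition \ref{transfer} to $L'$ and $f\m$. We get an embedding $h'$ of $L'$, so $h'(R')$ is not solid.

We also get a move $k$ of $K'$ into a factor of $C'$, such that $F\m k(R')$ is the image of $h'(R')$ under an injective move. Since $F$ preserves conjugacy, $F\m kF$ is a move of $R$. So $F\m k(R')$ is solid, a contradiction.

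Thus $F$ matches the plain solid subgroups of the factors of $C$ with those of $C'$, and it matches the moves between them. By Lemma \ref{props}(1), it preserves maximality and equivalence. The lemma now follows from the second assertion of Proposition \ref{transfer}, applied to the groups $\mu_i(P_i)$.
\end{proof}

Let $\F$ be free on $t=(t_1,\dots,t_{p+2})$. Consider $N=\Gamma^\U\preceq N_1=(\Gamma*\F)^\U\preceq\M$. We saw in the proof of Lemma \ref{extend} that $N*\F$ is the bounded subgroup of $N_1$.

\begin{lem}\label{letters}
Let $b:B\to B'$ be an isomorphism between finitely generated subgroups of $N$. Suppose that every finitely generated group containing $B$ has a lift over $b$. Then every finitely generated group $L$ containing $B*\F$ has a lift over $b*\id_\F$.
\end{lem}

\begin{proof}
Take $A_L=B*\F$. By Lemma \ref{undo} we may assume that $L$ is irreducible. Apply successively Proposition \ref{key}, Proposition \ref{intomodel} for $N_1$, and Lemma \ref{bounded}. We get a homomorphism $g:L\to N*\F$ which is a move on each Grushko factor. Every centralizer in $N*\F$ contains an element which is rootless in $\M$. Choose a finitely generated $D$, with $B\le D<N$, such that $D*\F$ contains $g(L)$ and a rootless element centralizing each $g(E_a)$.

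Let $h$ be a lift of $D$ over $b$. By saturation we may assume $h(D)<N$. Let $\psi$ be a specialization defined on $N$, with $\psi h=\id$. Its extension to $N*\F$ by the identity of $\F$ is a specialization, because $N*\F$ is equationally closed. Now apply Lemma \ref{lifting}, with $n=1$, to $g'=(h*\id_\F)\,g$ on each factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
For a finite tuple $x$, let $\Theta(x)$ be the set of formulas $\exists y\,(\alpha\wedge\neg\beta)$ satisfied by $x$, where $\alpha$ and $\beta$ are positive existential and without parameters. Up to equivalence, such formulas are closed under conjunction. By compactness, $\Theta(x)\subset\Theta(x')$ if and only if $x\mapsto x'$ defines a homomorphism over which every finitely generated group containing $x$ has a lift.

Let $a$ be a finite tuple of $A$, and let $a'=f(a)$. We use Proposition \ref{transfer}, Lemma \ref{keepE} and compactness. They show that for every $\mu\in\E$ there is $\mu'\in\E$ with $\Theta(a,\mu)\subset\Theta(a',\mu')$. The same holds with $a$ and $a'$ exchanged. By compactness and Zorn's lemma, choose $\mu\in\E$ with $\Theta(a,\mu)$ maximal. There are $\mu',\mu''\in\E$ with
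\[\Theta(a,\mu)\subset\Theta(a',\mu')\subset\Theta(a,\mu''),\]
so $\Theta(a,\mu)=\Theta(a',\mu')$. Choose $N$ containing these tuples. Lemma \ref{letters}, used in both directions, gives
\[\Theta(a,\mu,t)=\Theta(a',\mu',t).\]

Define $j:\Gamma\to N_1$ by $j(x)=t_i\mu_i(x)t_i\m$ for $x\in P_i$, and by sending a basis of $\F_2$ to $t_{p+1},t_{p+2}$. By Lemma \ref{plain}, $\mu$ is a limit of tuples of isomorphisms from the $P_i$ onto conjugates of the $p$ distinct one-ended factors of $\Gamma$. So $j$ is a limit of embeddings of $\Gamma$ onto free factors of $\Gamma*\F$ with free complement. These are elementary by Theorem \ref{tarski}, so $j$ is elementary. The same construction with $\mu'$ gives an elementary embedding $j'$.

Let $\phi(x)$ be any formula. By Theorem \ref{qe}, it is equivalent in $\Gamma$ to a boolean combination $\chi(x,\gamma)$ of formulas of the kind occurring in $\Theta$, with $\gamma$ a tuple of $\Gamma$. In $\M$, it is therefore equivalent to both $\chi(x,j\gamma)$ and $\chi(x,j'\gamma)$. The tuples $j\gamma$ and $j'\gamma$ are given by the same words in $(\mu,t)$ and in $(\mu',t)$. Hence
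\[\phi(a)\iff\chi(a,j\gamma)\iff\chi(a',j'\gamma)\iff\phi(a').\qedhere\]
\end{proof}

\section{Finitely generated models and elementary embeddings}

\subsection{Finitely generated models}

The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{fg}
Let $G$ be a finitely generated model, and $A<G$ any subgroup. A core $C$ of $G$ relative to $A$ in the sense of \cite{GLS} is isomorphic over $A$ to a core in the sense of Definition \ref{core}.
\end{prop}

\begin{proof}
If $A=1$, both cores are $P_1*\dots*P_p$. Otherwise, let $C=C_1*\dots*C_q$ be the Grushko decomposition relative to $A$, with $A\le C_1$.

Choose a finitely generated $A_0\le A$ such that $C_1$ is one-ended relative to $A_0$ \cite[Lemma 4.20]{Pe}, and such that every homomorphism $C_1\to G$ fixing $A_0$ fixes $A$. If $A$ is abelian it is cyclic, and we take $A_0=A$. Otherwise we take $A_0$ non-abelian. In that case $A$ is fixed by all Dehn twists relative to $A_0$, so it is frozen. Hence the moves of $C_1$ relative to $A_0$ are preretractions relative to $A$. By \cite[\S9.7]{GLS}, $C_1$ is solid, and $C_2,\dots,C_q$ are plain solid groups.

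The retractions associated to the \'etages of the tower are moves. So every member of $\Sol(A)$ contained in $G$ moves into $C_1$, and every plain solid group moves into some $C_i$. Given an arrow $C_1\to K$ with $K<G$, compose it with a move of $K$ into $C_1$. By the relative co-Hopf property \cite[\S9.5]{GLS}, the result is an automorphism of $C_1$. Its inverse is a move. Thus $C_1$ is a hull, with $L=C_1$ in Definition \ref{hull}.

No two of the groups $C_i$ contain conjugate non-trivial elements \cite[\S5.1]{GLS}, and $C_2,\dots,C_q$ are co-Hopfian. As in Lemma \ref{plain}, it follows that $C_2,\dots,C_q$ represent exactly those classes of maximal plain solid groups which cannot be moved into $C_1$.
\end{proof}

\subsection{Elementary embeddings}\label{embeddings}

\begin{proof}[Proof of Corollary \ref{elem}]
Suppose $N\preceq M$. Solidify $L$ relative to $B$, and apply Proposition \ref{intomodel} to each free factor. This proves that (1) implies (2).

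Conversely, assume (2), and let $a$ be a finite tuple of $N$. A L\"owenheim--Skolem argument gives countable $N_0\preceq N$ and $M_0\preceq M$, with $a$ in $N_0<M_0$, such that (2) still holds for this pair. We take $A=N_0$.

The group $N_0$ is a hull of $A$ in $M_0$. Indeed, in Definition \ref{hull} take for $L=A_L$ any non-abelian finitely generated subgroup of $N_0$ containing $S$. Then (2) provides the move $k$. Each $P_i$ moves into $M_0$ by Proposition \ref{intomodel}, and then into $N_0$ by (2). So the core of $M_0$ relative to $A$ is $N_0$.

The same argument shows that the core of the model $N_0$ relative to $A$ is $N_0$. By Theorem \ref{converse}, the identity of $A$ is a partial elementary map from $N_0$ to $M_0$. So $a$ has the same type in $N$ and in $M$.
\end{proof}

\end{document}
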